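\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,geometry}
\usepackage[T1]{fontenc}

\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem*{TheoC}{Theorem C}
\newtheorem*{TheoD}{Theorem D}
\newtheorem{Lemm}{Lemma}
\newtheorem{Coro}{Corollary}
\newtheorem{Propo}{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\def\a{\alpha}
\def\b{\beta}
\def\Ga{\Gamma}

\begin{document}

\title{Mittag-Leffler functions and monotonicity: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ferreira and Simon have shown that $\a\mapsto E_\a(x^\a)$ decreases on $(0,2)$ for every $x>0$, along with three companion theorems on $E_\a(-x^\a)$, $E_\a(\Ga(1+\a)x)$ and the two-parameter function $E_{\a,\b}$. We give short proofs of all four results. The first one follows from writing a Laplace transform as a product of three elementary completely monotone functions. The others follow from a minimum principle and one explicit primitive. The same arguments extend the first theorem to $\a\in(0,4]$ and show that $\a\mapsto E_\a(-x/\Ga(1-\a))$ increases on $(0,1)$ for $x>0$. Both properties had been conjectured.
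\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The Mittag-Leffler functions
$$E_\a(x)\,=\,\sum_{n\ge0}\frac{x^n}{\Ga(1+n\a)},\qquad E_{\a,\b}(x)\,=\,\sum_{n\ge0}\frac{x^n}{\Ga(\b+n\a)},\qquad \a,\b>0,$$
take the place of the exponential in linear equations of fractional order; see \cite{GKMR}. Their dependence on the parameters is hard to read off these series, whose terms may alternate in sign or move in opposite directions. A basic result on this question is the pair of bounds
\begin{equation}\label{Hyp}
\frac{1}{1+\Ga(1-\a)\,x}\,<\,E_\a(-x)\,<\,\frac{1}{1+x/\Ga(1+\a)},\qquad 0<\a<1,\quad x>0,
\end{equation}
obtained by Simon \cite{Frechet} through stochastic orderings. Ferreira and Simon \cite{FS} then established four monotonicity theorems, mainly by counting the crossings of the densities of certain random variables.

This note gives simpler proofs of these four theorems, which we state with the lettering of \cite{FS}. Apart from elementary properties of the Gamma function, we only quote the textbook facts on complete monotonicity recalled in Section \ref{SecA} and the classical Laplace integral \eqref{Spec}. In particular, \eqref{Hyp} is proved along the way. The first theorem concerns the positive half-line.

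\begin{TheoA}
If $0<\a<\b\le2$, then $E_\a(x^\a)>E_\b(x^\b)$ for all $x>0$.
\end{TheoA}

The proof in \cite{FS} starts from an integral representation given in \cite{MLCM} and splits into two cases. On $(0,1)$ it invokes a kernel inequality of Alzer and Kwong \cite{AK}. On $(1,2)$ it derives a convex ordering from the generalized Descartes rule; a second argument for that range goes through Theorem B. The case $\a\le1$ is also contained in a recent extremal theorem of Molteni \cite{Mol}, which combines the same representation with a compression argument and which fails for $1<\a<2$. Our proof treats the whole range at once and needs none of these tools. We differentiate the Laplace transform with respect to $\a$ and factorize the result. Such parameter derivatives have been computed before, for instance by Apelblat \cite{Ap}; the point here is the factorization \eqref{Fact}, which makes the sign apparent. Changing one factor extends the theorem to $\b\le4$, which confirms the conjecture in Remark 1(a) of \cite{FS}; see Proposition \ref{Four}.

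\medskip

On the negative half-line, the corresponding curves cross exactly once.

\begin{TheoB}
Let $0<\a<\b<1$. The difference $E_\a(-x^\a)-E_\b(-x^\b)$ has a unique positive zero $x_{\a,\b}$. It is negative on $(0,x_{\a,\b})$ and positive on $(x_{\a,\b},\infty)$. Furthermore, $x_{\a,\b}<1$ and
$$x_-\,:=\,\left(\frac{1}{\Ga(1-\b)\Ga(1+\a)}\right)^{\frac1{\b-\a}}<\;x_{\a,\b}\;<\,\left(\frac{\Ga(1+\b)}{\Ga(1+\a)}\right)^{\frac1{\b-\a}}=:\,x_+.$$
\end{TheoB}

In particular, $E_\a(-x^\a)$ is a decreasing function of $\a\in(0,1)$ when $x\ge1$. For this theorem we keep the outline of \cite{FS}, including its arguments for $x_{\a,\b}>x_-$ and $x_{\a,\b}<1$. An explicit primitive replaces the rule of signs, and the bound $x_{\a,\b}<x_+$ turns out to be a direct consequence of the next result.

\begin{TheoC}
If $0<\a<\b<1$, then $E_\a(\Ga(1+\a)x)>E_\b(\Ga(1+\b)x)$ for all real $x\neq0$.
\end{TheoC}

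The range $\a\ge1/2$ goes back to \cite{Frechet}. The general case is obtained in \cite{FS} from an identity in law between two infinite products of beta variables, whose factors are then compared in the convex order. We observe instead that the function solves an equation with an explicit increasing kernel, and that ordered kernels give ordered solutions. This is Lemma \ref{Comp}. It rests on the extremum principle for Caputo derivatives \cite{Lu}, by which Du, Toniazzi and Xu \cite[Appendix B]{DTX} had already recovered \eqref{Hyp}; see also \cite{VZ}. The additional idea is to use the convexity of the solutions in order to compare two different operators. The lemma also covers the second parameter.

\begin{TheoD}
Fix $\a\in(0,1]$ and a real $x\ne0$. The quantity
$$\Ga(\b)\,E_{\a,\b}\left(\frac{\Ga(\b+\a)}{\Ga(\b)}\,x\right)$$
is a strictly increasing function of $\b\in(\a,\infty)$. Its limit as $\b\to\infty$ equals $1/(1-x)$ for $x<1$ and $+\infty$ for $x\ge1$.
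\end{TheoD}

Here \cite{FS} uses a further factorization in law, a discussion of four cases, and bounds from \cite{BS}. In our proof, the difference of two kernels is simply a monotone function.

\section{Proof of Theorem A}\label{SecA}

A smooth function $f$ on $(1,\infty)$ is completely monotone (CM) if $(-1)^nf^{(n)}\ge0$ for all $n\ge0$. We use three standard facts, which can be found, after a shift of the variable, in \cite[Chapters 1 and 3]{SSV}.
\begin{itemize}
\item[(i)] Products, convergent sums and convergent positive mixtures of CM functions are CM.
\item[(ii)] If $f$ is CM and $0<a\le1$, then $s\mapsto f(s^a)$ is CM.
\item[(iii)] A continuous function on $(0,\infty)$ whose Laplace transform converges absolutely on $(1,\infty)$ is non-negative if and only if this transform is CM (Bernstein's theorem and uniqueness of Laplace transforms).
\end{itemize}

The function
\begin{equation}\label{Fact}
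\Phi(z)\,=\,\frac{z^2\log z}{(z^2-1)^2}\,=\,\frac{z^2}{z^2-1}\cdot\frac1{z+1}\cdot\frac{\log z}{z-1}\,=\,\Big(\sum_{n\ge0}z^{-2n}\Big)\cdot\frac1{z+1}\cdot\int_0^1\frac{du}{1-u+uz}
\end{equation}
is CM by (i). Put $h(x)=E_\a(x^\a)-E_\b(x^\b)$. For $s>1$, the Laplace transform of $\frac{d}{dx}E_\a(x^\a)=\sum_{n\ge1}x^{n\a-1}/\Ga(n\a)$ is $\sum_{n\ge1}s^{-n\a}=1/(s^\a-1)$. Hence
\begin{equation}\label{Lap}
\int_0^\infty e^{-sx}h'(x)\,dx\,=\,\frac1{s^\a-1}-\frac1{s^\b-1}\,=\,\int_\a^\b\frac{s^\gamma\log s}{(s^\gamma-1)^2}\,d\gamma\,=\,\int_\a^\b\frac2\gamma\,\Phi(s^{\gamma/2})\,d\gamma.
\end{equation}
Since $\gamma/2\le1$, the right-hand side is CM by (i) and (ii). By (iii), $h$ is non-decreasing. As $h(x)\sim x^\a/\Ga(1+\a)>0$ when $x\downarrow0$, it is positive on $(0,\infty)$.
\qed

\medskip

The same computation reaches twice as far.

\begin{Propo}\label{Four}
If $0<\a<\b\le4$, then $x\mapsto E_\a(x^\a)-E_\b(x^\b)$ is positive and non-decreasing on $(0,\infty)$.
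\end{Propo}

\begin{proof}
The integrand in \eqref{Lap} also equals $(4/\gamma)\Psi(s^{\gamma/4})$, where
$$\Psi(z)\,=\,\frac{z^4\log z}{(z^4-1)^2}\,=\,\frac{z^4}{(z^2+1)^2(z^2-1)}\cdot\frac1{z+1}\cdot\frac{\log z}{z-1}.$$
So it is enough to check that the first factor is CM. This factor is
$$\frac14\left(\frac1{z^2-1}+\frac{z^2-1}{(z^2+1)^2}+\frac2{z^2+1}\right)=\,\frac14\int_0^\infty e^{-zx}\,(\sinh x+x\cos x+2\sin x)\,dx.$$
The last bracket is at least $x^3/6+2\sin x$, which is positive on $(0,\pi]$ because $\sin x\ge0$, and on $(\pi,\infty)$ because $x^3/6>2$.
\end{proof}

\section{Proof of Theorem B}

The two bounds $x_\pm$ will come from Theorem C and \eqref{Hyp}. These are proved in Section \ref{SecC}, which does not depend on the present one. For $0<\a<1$ and $x\ge0$, one has the classical formula (see \cite{GKMR,Ma})
\begin{equation}\label{Spec}
E_\a(-x^\a)\,=\,\frac{\sin(\pi\a)}{\pi}\int_0^\infty\frac{e^{-xt}\,t^{\a-1}}{t^{2\a}+2t^\a\cos(\pi\a)+1}\,dt.
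\end{equation}
A differentiation shows that the primitive of this spectral density which vanishes at zero is
$$P_\a(t)\,=\,\frac12+\frac{\arctan(c\tan\theta)}{2\theta},\qquad\mbox{with}\quad\theta=\frac{\pi\a}2\quad\mbox{and}\quad c=\frac{t^\a-1}{t^\a+1}.$$
For fixed $c\in(0,1)$, the function $\theta\mapsto\arctan(c\tan\theta)$ vanishes at zero and has the increasing derivative $c/(1-(1-c^2)\sin^2\theta)$ on $[0,\pi/2)$. Thus $\arctan(c\tan\theta)/\theta$ increases with $\theta$, and it clearly increases with $c$. When $t>1$, both $\theta$ and $c$ increase with $\a$, and hence so does $P_\a(t)$. Since $P_\a(1/t)=1-P_\a(t)$, the difference $D=P_\a-P_\b$ satisfies
$$D>0\ \mbox{ on }(0,1),\qquad D<0\ \mbox{ on }(1,\infty),\qquad D(1/t)=-D(t).$$

Let $G(x)=E_\a(-x^\a)-E_\b(-x^\b)$. Integrating \eqref{Spec} by parts gives
$$\frac{e^x}{x}\,G(x)\,=\,\int_0^\infty e^{x(1-t)}D(t)\,dt,\qquad x>0.$$
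The right-hand side is strictly increasing in $x$, because $D(t)$ has the sign of $1-t$. The theorem therefore reduces to the three inequalities $G(x_-)<0$, $G(x_+)>0$ and $G(1)>0$.

At $x=x_-$ we have $x^\a/\Ga(1+\a)=\Ga(1-\b)x^\b$. Calling this number $y$, we get from \eqref{Hyp} that $E_\a(-x^\a)<1/(1+y)<E_\b(-x^\b)$. At $x=x_+$ we have $x^\a/\Ga(1+\a)=x^\b/\Ga(1+\b)$. Calling this number $y$, we get from Theorem C that
$$G(x_+)\,=\,E_\a(-\Ga(1+\a)y)-E_\b(-\Ga(1+\b)y)\,>\,0.$$
Finally, the symmetry of $D$ yields
$$G(1)\,=\,\int_0^1\big(e^{-t}-t^{-2}e^{-1/t}\big)\,D(t)\,dt\,>\,0,$$
the bracket being positive since $1/t-t=2\sinh(\log(1/t))>2\log(1/t)$ on $(0,1)$.
\qed

\section{Proof of Theorem C}\label{SecC}

Call a finite measure on $[0,1]$ \emph{admissible} if it has the form $\mu=k(w)\,dw+p\,\delta_1$, where $p\ge0$ and $k$ is positive and non-decreasing on $(0,1)$. For such a measure, set
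$$L_\mu f(t)=\int f'(tw)\,\mu(dw),\qquad\phi_\mu(n)=n\int w^{n-1}\mu(dw),\qquad F_\mu(x)=\sum_{n\ge0}\frac{x^n}{\phi_\mu(1)\cdots\phi_\mu(n)}.$$
A \emph{relaxation function} of $\mu$ is a smooth function $u$ on $[0,\infty)$ with $u(0)=1$ and $L_\mu u=-u$. Since $L_\mu t^n=\phi_\mu(n)\,t^{n-1}$, the function $F_\mu(-t)$ is one whenever $F_\mu$ is entire. Also, $1/(1+t/c)$ is a relaxation function of $c\,dw$ for every $c>0$.

\begin{Lemm}\label{Comp}
Let $\mu\neq\nu$ be admissible measures such that $K(w)=\mu([0,w])-\nu([0,w])$ is non-negative on $[0,1]$.

{\rm (a)} If $u$ and $v$ are relaxation functions of $\mu$ and $\nu$, then $u>v$ on $(0,\infty)$.

{\rm (b)} If $\mu$ and $\nu$ have mass one and $F_\mu,F_\nu$ are entire, then $F_\mu(x)>F_\nu(x)$ for all real $x\ne0$. Moreover, $\phi_\mu(n)\le\phi_\nu(n)$ for all $n\ge1$.
\end{Lemm}

\begin{proof}
Let $dk$ be the Stieltjes measure of $k$ on $[0,1)$, with mass $k(0+)$ at zero. Fubini's theorem gives
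$$t\,L_\mu f(t)\,=\,\int_{[0,1)}\big(f(t)-f(ta)\big)\,dk(a)\,+\,p\,tf'(t).$$
This implies a minimum principle: if $t>0$ and $f\ge f(t)$ on $[0,t)$, then $L_\mu f(t)\le0$, and the inequality is strict if $f>f(t)$ on $[0,t)$.

We first deduce that $f_n=(-1)^nv^{(n)}$ is positive for every $n\ge0$. Differentiating $L_\nu v=-v$ gives $L_{w^n\nu}f_n=-f_n$, and the measure $w^n\nu$ is admissible. At $t=0$ this reads $f_{n+1}(0)\int w^n\nu(dw)=f_n(0)$, so that all $f_n(0)$ are positive. At a first zero $t$ of $f_n$, the minimum principle would give $L_{w^n\nu}f_n(t)<0=-f_n(t)$, which is impossible. In particular, $v'<0$ and $v''>0$.

Since $\mu\ne\nu$, either $K(1)>0$ or $K$ is positive on some interval. For $f=u-v$ and $t>0$, an integration by parts now shows that
$$L_\mu f(t)+f(t)\,=\,L_\nu v(t)-L_\mu v(t)\,=\,-K(1)\,v'(t)+t\int_0^1K(w)\,v''(tw)\,dw\,>\,0.$$
Suppose that $f(T)\le0$ for some $T>0$. As $f(0)=0$, the minimum of $f$ on $[0,T]$ is attained at some $t>0$. There $f(t)\le0$ and $L_\mu f(t)\le0$, a contradiction. This proves (a), and hence (b) for $x<0$.

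In case (b) we have $K(1)=0$. Therefore $\phi_\mu(1)=\phi_\nu(1)$ and
$$\phi_\mu(n)-\phi_\nu(n)\,=\,-n(n-1)\int_0^1w^{n-2}K(w)\,dw\,<\,0,\qquad n\ge2.$$
For $x>0$, the two series can then be compared term by term.
\end{proof}

To prove Theorem C, consider for $0<\a<1$ the increasing kernels
$$\ell_\a(w)\,=\,(1-w^{1/\a})^{-\a},\qquad k_\a(w)\,=\,\frac{\ell_\a(w)}{\Ga(1-\a)\Ga(1+\a)}.$$
The substitution $w=y^\a$ leads to a beta integral:
$$n\int_0^1w^{n-1}\ell_\a(w)\,dw\,=\,\Ga(1-\a)\,\frac{\Ga(1+n\a)}{\Ga(1+(n-1)\a)}.$$
Thus $k_\a$ is a probability density. The products defining $F_\mu$ telescope, and we find
\begin{equation}\label{Ident}
F_{\ell_\a dw}(x)\,=\,E_\a\big(x/\Ga(1-\a)\big),\qquad F_{k_\a dw}(x)\,=\,E_\a\big(\Ga(1+\a)\,x\big).
\end{equation}
The logarithmic derivative
$$\frac{k_\a'(w)}{k_\a(w)}\,=\,\frac{1}{w\,(w^{-1/\a}-1)}$$
increases with $\a$. For $\a<\b$ the ratio $k_\a/k_\b$ is therefore decreasing. So $k_\a-k_\b$, which has integral zero, is first positive and then negative, and $\int_0^w(k_\a-k_\b)\ge0$ on $[0,1]$. Lemma \ref{Comp}(b) gives the theorem.
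\qed

\medskip

The lemma also yields the bounds used in the previous section, and a little more.

\begin{Coro}\label{Chain}
For $0<\a<\b<1$ and $t>0$, one has
$$E_\a\big(-\Ga(1+\a)\,t\big)\,<\,\frac1{1+t}\,<\,E_\a\left(-\frac t{\Ga(1-\a)}\right)<\,E_\b\left(-\frac t{\Ga(1-\b)}\right).$$
In particular, \eqref{Hyp} holds.
\end{Coro}

\begin{proof}
Since $k_\a$ is an increasing probability density, $\int_0^wk_\a\le w$. Besides, $1<\ell_\a<\ell_\b$ on $(0,1)$. Apply Lemma \ref{Comp}(a) three times, using \eqref{Ident} and the relaxation function $1/(1+t)$ of $dw$.
\end{proof}

\begin{Rem}
(a) The last inequality of Corollary \ref{Chain} appears in Remark 7(b) of \cite{FS} as a consequence of a conjectured stochastic ordering. We do not prove that ordering. Likewise, our arguments bypass the convex orderings of \cite{FS} and do not reprove them.

(b) The Caputo derivative of order $\a$ of $x\mapsto f(x^\a)$ equals $L_{\ell_\a dw}f(x^\a)/\Ga(1-\a)$. The variable $t=x^\a$ thus puts all orders on the same footing. The series $F_\mu$ are known as moment generating functions of exponential functionals of subordinators \cite{BY}, and as eigenfunctions of self-similar versions of the Caputo derivative \cite{PS}.
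\end{Rem}

\section{Proof of Theorem D}

Write $(z)_\a=\Ga(z+\a)/\Ga(z)$, and recall that $(z)_\a\sim z^\a$ as $z\to\infty$. Put $c_\b=(\b-\a)_\a/(\b)_\a$. The entire function in the statement is $\sum_{n\ge0}\Ga(\b)(\b)_\a^n\,x^n/\Ga(\b+n\a)$. It coincides with $F_{\mu_\b}(x)$ as soon as $\mu_\b$ is an admissible measure with
\begin{equation}\label{Mom}
\phi_{\mu_\b}(n)\,=\,\frac{(\b-\a+n\a)_\a}{(\b)_\a},\qquad n\ge1.
\end{equation}
The case $n=1$ shows that such a measure has mass one.

For $\a=1$ we take $\mu_\b=c_\b\,dw+\b^{-1}\delta_1$, where $c_\b=1-1/\b$. Then \eqref{Mom} holds, and $\mu_\b([0,w])=c_\b w$ increases with $\b$ for $0<w<1$.

For $\a<1$, an integration by parts in the beta integral $\int_0^1y^{z-1}\big(\frac y{1-y}\big)^\a dy$ gives
$$(z)_\a\,=\,\frac\a{\Ga(1-\a)}\int_0^1(1-y^z)\,\frac{y^{\a-1}\,dy}{(1-y)^{1+\a}},\qquad z>0.$$
Hence $(z)_\a$ increases with $z$, and
$$(\b-\a+n\a)_\a\,=\,(\b-\a)_\a+\frac\a{\Ga(1-\a)}\int_0^1(1-y^{n\a})\,\frac{y^{\b-1}\,dy}{(1-y)^{1+\a}}.$$
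Since $1-y^{n\a}=n\int_{y^\a}^1w^{n-1}dw$, equation \eqref{Mom} holds for the measure $\mu_\b$ with the increasing density
$$q_\b(w)\,=\,c_\b+\frac\a{\Ga(1-\a)}\int_0^{w^{1/\a}}\frac{y^{\b-1}}{(\b)_\a}\,\frac{dy}{(1-y)^{1+\a}}.$$
The factor $y^{\b-1}/(\b)_\a$ decreases with $\b$. For $\b_1<\b_2$, the function $q_{\b_2}-q_{\b_1}$ is therefore decreasing, and it has integral zero. So $\mu_\b([0,w])$ again increases with $\b$ for $0<w<1$. In both cases, Lemma \ref{Comp}(b) shows that $F_{\mu_\b}(x)$ is strictly increasing in $\b$.

It remains to let $\b\to\infty$. By Lemma \ref{Comp}(b) and \eqref{Mom}, each Taylor coefficient of $F_{\mu_\b}$ is non-decreasing in $\b$ and tends to one. For $x>0$, the limit is thus $\sum_{n\ge0}x^n$, by monotone convergence. For $x<0$, note that $c_\b w\le\mu_\b([0,w])\le w$ on $[0,1]$, the second inequality holding because $w\mapsto\mu_\b([0,w])$ is convex. Lemma \ref{Comp}(a) gives
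$$\frac1{1-x/c_\b}\,<\,F_{\mu_\b}(x)\,<\,\frac1{1-x},$$
which are the bounds of \cite{BS}. Since $c_\b\to1$, the limit is $1/(1-x)$.
\qed

\end{document}
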